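\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\mr}{\mathrm{MR}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\hid}{\mathrm{H}}
\newcommand{\rev}{\mathrm{R}}
\newcommand{\mrh}{\mr^{(\hid)}}
\newcommand{\mrr}{\mr^{(\rev)}}
\newcommand{\swh}{\sw^{(\hid)}}
\newcommand{\swr}{\sw^{(\rev)}}
\newcommand{\shom}{{*,\mathrm{hom}}}
\newcommand{\ind}{\mathbf{1}}

\title{\bf Comparing Equilibria Without Computing Them:\\
Short Proofs for Revealed versus Hidden Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A school district that rations seats by lottery can show students their lottery
numbers before they apply, or keep the numbers hidden. For $n$ students who each
apply to one of $n$ schools, Naghizadeh and Wang bounded how far either policy can
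outperform the other in match rate and in social welfare. We give short,
self-contained proofs of their comparison theorems at full strength. Telescoping
sums replace both their multiscale counting argument and their computations of
equilibria under the revealed lottery. The same approach settles their question
about logarithmic factors. Hiding the lottery multiplies the match rate by at most
$3$, where the earlier bound was $O(\log n)$. The largest factor by which revealing
it multiplies social welfare is $\Theta(\log n)$, previously known to lie between
$2-1/n$ and $O(\log^2 n)$.
\end{abstract}

\section{Introduction}

Many public school systems use a lottery to decide among applicants of equal
priority. When students can list only a few schools, knowing the draw changes where
they apply. A lucky student can aim higher, and an unlucky one can avoid wasting an
application. Each of these adjustments also changes the competition faced by
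others, so the overall effect of disclosure is not obvious.

Naghizadeh and Wang~\cite{NW} quantify this effect when each student submits one
application. Their main result is a worst-case comparison of the revealed and hidden
lotteries. Its central part, their Theorem~3, shows that hiding the lottery can
multiply social welfare by $\Theta(\sqrt n)$, whereas revealing it multiplies social
welfare by $O(\log^2 n)$. Their Theorems~2 and~4 compare match rates and additive
differences in welfare, and their Theorem~1 shows that these quantities are well
defined.

In this work, we prove all four theorems from the definitions, keeping the numbering
of~\cite{NW}. The proofs become simpler in the following places.
\begin{itemize}
\item The $O(\log^2 n)$ bound (Theorem~\ref{thm:sw}) is obtained in~\cite{NW} by
grouping lottery numbers into dyadic scales, following nested sets of schools within
each scale, re-indexing the schools, and estimating a double sum. We show instead,
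in one displayed line, that a truncated sum decays geometrically.

\item The $\Omega(\sqrt n)$ ratio and the $\Omega(n)$ difference in favor of the
hidden lottery (Theorems~\ref{thm:sw} and~\ref{thm:diff}) take two separate analyses
of revealed strategies in~\cite{NW}. One telescoping sum gives both, without
identifying the strategies. For the $\Omega(n)$ difference in the other direction, a
geometric mean replaces the equilibrium computation.

\item For the match rate (Theorem~\ref{thm:mr}), one summation by parts replaces a
case analysis, and improves the bound from $O(\log n)$ to $3$.
\end{itemize}
A refinement of the first argument, together with a new economy, then gives the
exact order of the welfare gain from revealing the lottery
(Theorem~\ref{thm:sharp}). Nothing else depends on this refinement.

\section{Related work}

\paragraph{Lottery disclosure.}
Huang and Zhang~\cite{HZ} show that disclosure raises the match rate when all
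students rank the schools alike. Artemov and Pan~\cite{AP} study how it affects
students' incentives to learn their own preferences. The closest work is~\cite{NW},
which contains the only earlier proofs of Theorems~\ref{thm:inv}--\ref{thm:diff}
that we know of. We reuse, and prove again, several of its ingredients: the
estimate~\eqref{eq:hidden}, the reduction~\eqref{eq:reduce}, the arguments for
homogeneous rankings, and the economies behind Theorems~\ref{thm:sw}
and~\ref{thm:diff}. Our Lemma~\ref{lem:compare} is their Lemma~4, with the same
exchange argument, restated for monotone test functions in place of level sets. What
is new is the choice of test functions and potentials.

\paragraph{Welfare in one-sided matching.}
Square-root welfare guarantees for random serial dictatorship are due to
Filos-Ratsikas, Frederiksen and Zhang~\cite{FFZ} and to Adamczyk, Sankowski and
Zhang~\cite{ASZ}. The plan of combining a constant lower bound on welfare with a
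quadratic one appears in both~\cite{ASZ} and~\cite{NW}. Our $O(\sqrt n)$ bound keeps
this plan and shortens the two steps.

\paragraph{Congestion games and potentials.}
Theorem~\ref{thm:inv} is a relative of the uniqueness of equilibrium flows in
congestion games with user-specific costs~\cite{Mil}. Bounding a maximum through a
sum is standard in load balancing and cup games; see, for example,~\cite{BFK}. The
moving barrier used for Theorem~\ref{thm:sharp} is borrowed from Batson, Spielman
and Srivastava~\cite{BSS}.

\section{Problem formulation}

We use the model of~\cite{NW} with lists of length one. There are $n\ge2$ students
and $n$ schools with one seat each. An \emph{economy} is a finite set of types $t$,
with priors $p_t>0$ and valuations $v_{tj}>0$ satisfying
$\sum_t p_t=\sum_j v_{tj}=1$. Types are private and drawn independently from the
prior. Being unmatched is worth $0$. Rankings are \emph{homogeneous} if
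$v_{t1}\ge\dots\ge v_{tn}$ for all $t$; the \emph{heterogeneous} case imposes no
restriction.

A uniformly random permutation gives the students lottery numbers $1,\dots,n$, and
``student $r$'' is the holder of number $r$. Each student applies to one school, and
each school admits its applicant with the smallest number. An \emph{information
policy} splits $[n]$ into consecutive blocks $\mathcal P_1,\dots,\mathcal P_K$ and
tells students which block they are in. The \emph{hidden} lottery ($\hid$) has one
block, and the \emph{revealed} lottery ($\rev$) has $n$ blocks.

\subsection{Equilibrium strategies}

Let $\pi_{tkj}$ be the probability that a type-$t$ student in block $k$ applies to
school $j$, and call $q_{kj}=\sum_t p_t\pi_{tkj}$ the \emph{flow}. School $j$
survives the earlier blocks with probability $\beta_{kj}$, and it admits an
applicant from block $k$ with probability $\alpha_{kj}$, where
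\begin{equation}\label{eq:alpha}
\beta_{kj}=\prod_{\ell<k}(1-q_{\ell j})^{|\mathcal P_\ell|},\qquad
\alpha_{kj}=\beta_{kj}\,\gamma_k(q_{kj}),\qquad
\gamma_k(q)=\frac1{|\mathcal P_k|}\sum_{i=1}^{|\mathcal P_k|}(1-q)^{i-1}.
\end{equation}
The profile $\pi$ is an \emph{equilibrium} (symmetric Bayesian Nash) if
$\pi_{tkj}>0$ only for schools $j$ maximizing $v_{tj}\alpha_{kj}$. The profiles form
a compact convex set, on which the best-response correspondence has nonempty convex
values and a closed graph. Kakutani's theorem~\cite{Kak} therefore gives a fixed
point, which is an equilibrium.

\subsection{Matching outcomes under information policies}

The \emph{match rate} is the expected fraction of students who are matched, and
\emph{social welfare} is the expected sum of their valuations. At an equilibrium,
\begin{equation}\label{eq:metrics}
\mr=\frac1n\sum_j(1-\beta_{K+1,j}),\qquad
\sw=\sum_k|\mathcal P_k|\sum_t p_t\max_j v_{tj}\alpha_{kj}.
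\end{equation}
We write $\mr^*_{\hid/\rev}$ for the supremum of $\mrh/\mrr$ over economies of size
$n$, and $\sw^*_{\hid-\rev}$ for the supremum of $\swh-\swr$. The other ratios and
differences are named in the same way, and the superscript ``hom'' restricts the
supremum to homogeneous rankings. Asymptotic notation refers to $n\to\infty$.

Ties matter under the revealed lottery. For homogeneous rankings we follow~\cite{NW}
and break them toward the smallest school index. For heterogeneous rankings,
\cite{NW} takes an infimum over tie-breaking rules inside the supremum. In that case
our upper and lower bounds hold for every selection of equilibria, and hence for
this one.

\subsection{Illustrative example}

\begin{example}\label{ex:one}
Take one type with valuations $(n,1,\dots,1)/(2n-1)$. If everyone applies to
school~$1$ under the hidden lottery, every school offers utility $1/(2n-1)$. This is
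therefore an equilibrium, with $\mrh=1/n$ and $\swh=n/(2n-1)$. Under the revealed
lottery, student $r$ takes school $r$, and $\mrr=\swr=1$.
\end{example}

\section{Theoretical results}

\subsection{Invariance of multiple equilibria}

\begin{theorem}\label{thm:inv}
Fix an information policy. Two equilibria whose strategies agree on all blocks of
size one have the same flows, the same match rate, and the same social welfare.
\end{theorem}
See Appendix~\ref{app:inv} for the proof. In particular, $\mrh$ and $\swh$ can be
read off from any one hidden equilibrium.

\subsection{Comparison of revealed versus hidden lotteries}

Let $x_{rj}$ be the admission probability of student $r$ at school $j$ under the
revealed lottery, divided by the admission probability at $j$ under the hidden
lottery. A student who learns that their number is $r$ can only switch to a school
with a weakly larger $x_{rj}$ (Lemma~\ref{lem:compare}). Applications in turn lower
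these ratios for later students, which leads to sums that telescope over $r$.

\subsubsection{Ratio of match rate}

\begin{theorem}\label{thm:mr}
The match rates compare as follows.
\begin{enumerate}[label=(\alph*)]
\item Homogeneous rankings: $\mr^\shom_{\hid/\rev}=1-(1-1/n)^n$ and
$\mr^\shom_{\rev/\hid}=n$.
\item Heterogeneous rankings: $\liminf_{n\to\infty}\mr^*_{\hid/\rev}>1.09$,
$\;\mr^*_{\hid/\rev}\le3$, and $\mr^*_{\rev/\hid}=n$.
\end{enumerate}
\end{theorem}
See Appendix~\ref{app:mr} for the proof. In~\cite{NW}, the bounds $1.09$ and $3$ are
$1.038$ and $O(\log n)$.\footnote{The first is written there with $\lim$. That
proof, like ours, bounds the lower limit and does not address convergence.} We avoid
the logarithm by giving student $r$ the weight $r$, which discounts the early
students, for whom $x_{rj}$ can be large.

\subsubsection{Ratio of social welfare}

\begin{theorem}\label{thm:sw}
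The ratios of social welfare satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item Homogeneous rankings: $\sw^\shom_{\hid/\rev}=\Theta(\log n)$ and
$\sw^\shom_{\rev/\hid}=2-1/n$.
\item Heterogeneous rankings: $\sw^*_{\hid/\rev}=\Theta(\sqrt n)$ and
$\sw^*_{\rev/\hid}=O(\log^2 n)$.
\end{enumerate}
\end{theorem}
See Appendix~\ref{app:sw} for the proof. The idea behind the last bound is that a
school with $x_{rj}\ge c$ must be crowded under the hidden lottery, with flow at
least $(c-1)/n$. As a result, each student removes at least a $(c-1)/n$ fraction of
the sum of the ratios that are at least $c$.

\subsubsection{Difference of social welfare}

\begin{theorem}\label{thm:diff}
The differences of social welfare satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item Homogeneous rankings: $\sw^\shom_{\hid-\rev}=\Theta(\log n)$ and
$\sw^\shom_{\rev-\hid}=(n-1)/(2n-1)$.
\item Heterogeneous rankings: $\sw^*_{\hid-\rev}=\Theta(n)$ and
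$\sw^*_{\rev-\hid}=\Theta(n)$.
\end{enumerate}
\end{theorem}
See Appendix~\ref{app:diff} for the proof.

\subsection{The exact order of the gain from revealing}

Naghizadeh and Wang conjecture that the logarithmic factors in their upper bounds
may be artifacts of the proofs. Theorem~\ref{thm:mr} confirms this for the match
rate. For social welfare, exactly one of the two factors can be removed.

\begin{theorem}\label{thm:sharp}
Under heterogeneous rankings, $\sw^*_{\rev/\hid}=\Theta(\log n)$.
\end{theorem}
See Appendix~\ref{app:sharp} for the proof.

\section{Conclusion and discussion}

Under heterogeneous rankings, the two lotteries can be compared without solving for
a revealed equilibrium. It is enough to track how much each student lowers a
suitable function of the admission probabilities. With Theorems~\ref{thm:mr}
and~\ref{thm:sharp}, all twelve ratios and differences above are known up to
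constant factors.

\paragraph{Open problems.}
For large $n$, the ratio $\mr^*_{\hid/\rev}$ lies between $1.09$ and $3$, and we have
optimized neither constant. Longer lists seem to need a new idea, since
Lemma~\ref{lem:compare} relies on utility being the product of one valuation and one
admission probability.

\appendix

\section{Notation and preliminaries}

Write $H_n=\sum_{j=1}^n1/j$ and $c_n=1-(1-1/n)^n>1-1/e$. Sums over $r$ run over
$[n]$.

\subsection{Revealed and hidden lotteries}

From now on, except in Appendix~\ref{app:inv}, $q_{rj}$ and $\alpha_{rj}$ refer to a
revealed equilibrium. With $u_{tr}=\max_jv_{tj}\alpha_{rj}$,
\[
\alpha_{1j}=1,\qquad \alpha_{r+1,j}=(1-q_{rj})\alpha_{rj}\quad(r\in[n]),\qquad
\swr=\sum_r\sum_tp_tu_{tr}.
\]
For a hidden equilibrium, we write $h_j$ for the flows,
$a_j=\frac1n\sum_r(1-h_j)^{r-1}\in[\frac1n,1]$ for the admission probabilities, and
$u_t=\max_jv_{tj}a_j$. Thus $\swh=n\sum_tp_tu_t$, and school $j$ is filled with
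probability $nh_ja_j=1-(1-h_j)^n$. An applicant to school $j$ has
$N\sim\mathrm{Binom}(n-1,h_j)$ rivals, so $a_j=\mathbb E[1/(1+N)]$. Jensen's
inequality gives
\begin{equation}\label{eq:hidden}
\frac1{a_j}\le1+(n-1)h_j,\qquad\text{and hence}\qquad\sum_j\frac1{a_j}\le2n-1 .
\end{equation}

\subsection{Connection between revealed and hidden lotteries}

\begin{lemma}\label{lem:compare}
Let $a,x\in[0,\infty)^n$, with $\max_jv_{tj}a_j>0$ for every type $t$. Let $h$ and
$q$ be flows of best responses to the admission probabilities $(a_j)$ and
$(a_jx_j)$, respectively. Then $\sum_jq_j\phi(x_j)\ge\sum_jh_j\phi(x_j)$ for every
function $\phi$ that is nondecreasing on $\{x_1,\dots,x_n\}$.
\end{lemma}
\begin{proof}
Draw a type $t$, a school $j$ from its first strategy, and a school $\ell$ from its
second. Then $j$ has law $h$ and $\ell$ has law $q$. The two optimality conditions
give $v_{tj}a_jx_\ell\ge v_{t\ell}a_\ell x_\ell\ge v_{tj}a_jx_j$. Since
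$v_{tj}a_j>0$, we get $x_\ell\ge x_j$. Apply $\phi$ and take expectations.
\end{proof}
For the ratios $x_{rj}=\alpha_{rj}/a_j$, the lemma and~\eqref{eq:hidden} give
\begin{equation}\label{eq:key}
\sum_jq_{rj}\,\phi(x_{rj})\ge\sum_jh_j\,\phi(x_{rj})
\qquad\text{and}\qquad nh_j\ge x_{rj}-1 .
\end{equation}

\subsection{Construction of economies}\label{app:econ}

\paragraph{Zero valuations.}
Our examples may contain zero valuations. To remove them, fix a positive, strictly
decreasing vector $z$ with unit sum, and replace each $v_t$ by
$(1-\epsilon)v_t+\epsilon z$. Profiles form a compact set, and as $\epsilon\to0$,
limit points of equilibria are equilibria of the original economy. Both metrics are
continuous. So a bound on a metric that holds at all equilibria of the example also
holds, with vanishing error, at all equilibria of the perturbed economy.

Three observations help in analyzing the examples.
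\begin{enumerate}[label=(O\arabic*)]
\item\label{o:one} It suffices to examine one hidden equilibrium. For the hidden
lottery, the proof of Theorem~\ref{thm:inv} allows zero valuations, because every
$a_j$ is positive.
\item\label{o:type} Each type contributes at most $\sum_jv_{tj}=1$ to social welfare,
because each school has one seat.
\item\label{o:zero} If every school is worth zero to some type, then nobody applies
to a school worth zero to them. This is clear when all admission probabilities are
positive. Under the revealed lottery they stay positive by induction, since the claim
for student $r$ gives $q_{rj}<1$ for all $j$.
\end{enumerate}

\paragraph{Homogeneous economies.}
The next lemma covers part~(a) of Theorems~\ref{thm:mr}--\ref{thm:diff}.

\begin{lemma}\label{lem:hom}
Under homogeneous rankings, $\mrr=\swr=1$. Over all such economies,
\[
\inf\mrh=\frac1n,\quad \sup\mrh=c_n,\quad \inf\swh=\frac n{2n-1},\quad
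c_nH_n\le\sup\swh\le H_n .
\]
\end{lemma}
\begin{proof}
By induction, student $r$ takes school $r$ under the revealed lottery. So $\mrr=1$
and $\swr=\sum_tp_t\sum_rv_{tr}=1$.

Under the hidden lottery, someone is always matched, so $\mrh\ge1/n$. Concavity of
$1-(1-h)^n$ gives $\mrh\le c_n$. By~\eqref{eq:hidden},
$1=\sum_jv_{tj}\le\sum_ju_t/a_j\le(2n-1)u_t$, so $\swh\ge n/(2n-1)$. Finally,
$v_{tj}\le1/j$ gives $\swh\le H_n$.

Example~\ref{ex:one} attains both infima. For the suprema, take $n$ equally likely
types, where type $t$ values each of the schools $1,\dots,t$ at $1/t$. If each type
$t$ applies to school $t$, then $a_j=c_n$ for all $j$. This is an equilibrium, with
$\mrh=c_n$ and $\swh=c_nH_n$.
\end{proof}
After the perturbation, both examples have strictly decreasing valuations, so their
revealed outcome does not depend on tie-breaking.

\paragraph{Common-rare economy.}
Let $1\le m<n$, and number the schools from $0$. The common type $0$ has
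$p_0=v_{00}=1-m/n$ and $v_{0j}=1/n$ for $j\in[m]$. Each rare type $j\in[m]$ has
$p_j=1/n$ and $v_{jj}=1$.

\begin{lemma}\label{lem:rare}
At all equilibria of this economy, $\swh\ge c_nm$ and
$\swr\le1+\dfrac{2m(m+\sqrt n)}{n-m}$.
\end{lemma}
\begin{proof}
Under the hidden lottery, let each type $j$ apply to school $j$. Then $h_j=v_{0j}$,
so school $j$ offers the common type $h_ja_j=(1-(1-h_j)^n)/n$, which is largest at
$j=0$. This is an equilibrium, and each rare type contributes $c_n$.

Under the revealed lottery, let $\Psi_r=\sum_j\sqrt{v_{0j}\alpha_{rj}}$. The common
type sends flow $p_0$ to schools with $v_{0j}\alpha_{rj}=u_{0r}$. Since
$1-\sqrt{1-q}\ge q/2$,
\[
\Psi_r-\Psi_{r+1}\ge\frac12\sum_jq_{rj}\sqrt{v_{0j}\alpha_{rj}}
\ge\frac{p_0}2\sqrt{u_{0r}} .
\]
Hence $\sum_r\sqrt{u_{0r}}\le2\Psi_1/p_0\le2(1+m/\sqrt n)/p_0$. A rare type $j$ has
$u_{jr}=\alpha_{rj}\le\sqrt{\alpha_{rj}}\le\sqrt{nu_{0r}}$. So the rare types
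together contribute at most
$\frac mn\sum_r\sqrt{nu_{0r}}\le2m(m+\sqrt n)/(n-m)$. The common type contributes at
most $1$ by~\ref{o:type}.
\end{proof}

\section{Proofs}

Part~(a) of each of Theorems~\ref{thm:mr}--\ref{thm:diff} is read off from
Lemma~\ref{lem:hom}, so for these theorems only part~(b) remains.

\subsection{Proof of Theorem~\ref{thm:inv}}\label{app:inv}

Let $q$ and $q'$ be the two flows. Suppose that they agree before block $k$, so that
they give the same $\beta_{kj}$. If $|\mathcal P_k|=1$, they agree on block $k$ by
hypothesis. Otherwise, $\gamma_k$ is positive and strictly decreasing on $[0,1]$.
Some $\beta_{kj}$ is positive because fewer than $n$ students precede the block, so
every type has positive utility. Lemma~\ref{lem:compare}, with $a_j=\alpha_{kj}$,
$x_j=\gamma_k(q'_{kj})/\gamma_k(q_{kj})$ and $\phi(x)=x-1$, gives
\[
\sum_j(q'_{kj}-q_{kj})(x_j-1)\ge0 .
\]
Every term with $q'_{kj}\ne q_{kj}$ is negative, so there is no such term. By
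induction $q=q'$, and the flows determine both metrics through~\eqref{eq:alpha}
and~\eqref{eq:metrics}. \qed

\subsection{Proof of Theorem~\ref{thm:mr}}\label{app:mr}

Match rates lie in $[1/n,1]$, so $\mr^*_{\rev/\hid}=n$ follows from the perturbed
Example~\ref{ex:one}.

\paragraph{Showing $\mr^*_{\hid/\rev}\le3$.}
Let $b_j=\alpha_{n+1,j}$, so that $n\,\mrr=\sum_j(1-b_j)$. Summation by parts gives
$\sum_rrq_{rj}\alpha_{rj}=\sum_rr(\alpha_{rj}-\alpha_{r+1,j})
=\sum_r(\alpha_{rj}-b_j)$. Take $\phi(x)=rx$ in~\eqref{eq:key} and sum over $r$:
\begin{align*}
0\le\sum_j\frac1{a_j}\sum_rr(q_{rj}-h_j)\alpha_{rj}
&=\sum_j\frac1{a_j}\Big[\sum_r(1-rh_j)(\alpha_{rj}-b_j)-\frac{n(n+1)}2h_jb_j\Big]\\
&\le n\sum_j(1-b_j)-\frac{n^2}2\sum_jh_jb_j .
\end{align*}
The last step uses $0\le\alpha_{rj}-b_j\le1-b_j$ and $1-rh_j\le(1-h_j)^{r-1}$,
together with $\sum_r(1-h_j)^{r-1}=na_j$ and $a_j\le1$. Thus
$\sum_jnh_jb_j\le2n\,\mrr$, and
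\[
n\,\mrh\le\sum_j\min\{1,nh_j\}\le\sum_j\big[(1-b_j)+b_j\,nh_j\big]\le3n\,\mrr .
\]

\paragraph{Showing $\liminf\mr^*_{\hid/\rev}>1.09$.}
For large $n$, take three types with priors $1-5/n$, $3/n$ and $2/n$. Type~$1$ values
only school~$1$, type~$2$ values only school~$2$, and type~$3$ has valuations
proportional to $(0,3,1,\dots,1)$.

Under the hidden lottery, let type~$3$ mix uniformly over schools $3,\dots,n$. This
gives an equilibrium, because $3a_2\to1-e^{-3}$ while $a_3\to1$. Hence
$n\,\mrh\to1+(1-e^{-3})+2>3.95$.

Under the revealed lottery, \ref{o:zero} gives $q_{r2}\le5/n$. For $r\le n/5$ we get
$\alpha_{r2}\ge(1-5/n)^{n/5}>1/3$, so type~$3$ applies to school~$2$. Only later
students of type~$3$ can fill schools $3,\dots,n$. Hence
$n\,\mrr\le2+\frac2n\cdot\frac{4n}5+o(1)=3.6+o(1)$, and $3.95/3.6>1.09$. \qed

\subsection{Proof of Theorem~\ref{thm:sw}}\label{app:sw}

\paragraph{Showing $\sw^*_{\hid/\rev}=\Omega(\sqrt n)$.}
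Lemma~\ref{lem:rare} with $m=\lfloor\sqrt n\rfloor$ gives $\swh\ge(1-1/e)m$ and
$\swr\le5+o(1)$.

\paragraph{Showing $\sw^*_{\hid/\rev}\le2\sqrt n$.}
Since $u_{tr}$ is nonincreasing in $r$, every type satisfies
\[
1=\sum_jv_{tj}\Big(\alpha_{n+1,j}+\sum_rq_{rj}\alpha_{rj}\Big)
\le nu_{tn}+\sum_ru_{tr}\le2\sum_ru_{tr} .
\]
So $\swr\ge1/2$. Next, let $\pi^{(\hid)}$ be the hidden strategies, and let
$w_j=na_j\sum_tp_t\pi^{(\hid)}_{tj}v_{tj}\le1$ be the contribution of school $j$ to
$W=\swh\le n$. Under the revealed lottery, student $r$ could still play
$\pi^{(\hid)}$, and at most $r-1$ seats are already taken. Therefore
\[
\sum_tp_tu_{tr}\ge\sum_j\frac{w_j}{na_j}\,\alpha_{rj}
\ge\frac1n\Big(W-\sum_j(1-\alpha_{rj})\Big)\ge\frac{W-(r-1)}n .
\]
Summing over $r\le\lceil W\rceil$ gives
$\swr\ge\frac1n\int_0^W(W-s)\,ds=W^2/(2n)$. The product of the two bounds is
$(\swr)^2\ge W^2/(4n)$.

\paragraph{Showing $\sw^*_{\rev/\hid}=O(\log^2n)$.}
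Let $\rho_r=\max_jx_{rj}\le n$. Then $u_{tr}\le\rho_ru_t$ for every type, so
\begin{equation}\label{eq:reduce}
\frac{\swr}{\swh}\le\frac1n\sum_r\rho_r .
\end{equation}
Fix $c>1$, and let $\phi(x)=x\,\ind\{x\ge c\}$ and $\Phi_r=\sum_j\phi(x_{rj})$. Using
$\phi((1-q)x)\le(1-q)\phi(x)$ and then both parts of~\eqref{eq:key},
\[
\Phi_r-\Phi_{r+1}\ge\sum_jq_{rj}\phi(x_{rj})\ge\sum_jh_j\phi(x_{rj})
\ge\frac{c-1}n\,\Phi_r .
\]
Since $\Phi_1\le2n$ by~\eqref{eq:hidden}, we get $\Phi_r\le2n\,e^{-(c-1)(r-1)/n}$. If
$\rho_r>1$, the choice $c=\rho_r$ makes $\Phi_r\ge1$. Hence
$\rho_r\le1+n\log(2n)/(r-1)$ for all $r\ge2$, and~\eqref{eq:reduce} is at most
$2+H_n\log(2n)$. \qed

\subsection{Proof of Theorem~\ref{thm:diff}}\label{app:diff}

Both upper bounds hold because social welfare lies in $[0,n]$.

\paragraph{Showing $\sw^*_{\hid-\rev}=\Omega(n)$.}
Lemma~\ref{lem:rare} with $m=\lfloor n/5\rfloor$ gives $\swh\ge0.63\,m$ and
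$\swr\le(1/2+o(1))\,m$.

\paragraph{Showing $\sw^*_{\rev-\hid}=\Omega(n)$.}
Take $m=\lfloor n/2\rfloor\ge2$ equally likely types, with $v_{t,2t-1}=3/4$ and
$v_{t,2t}=1/4$. Put $y_r=(1-1/m)^{r-1}$. If all students apply to their favorite
school under the hidden lottery, then $a_{2t-1}\ge1/3$ by~\eqref{eq:hidden}. So this
is an equilibrium, and $\swh=\frac14\sum_r3y_r$.

Under the revealed lottery, \ref{o:zero} gives $q_{r,2t-1}+q_{r,2t}=1/m$, and hence
$\alpha_{r,2t-1}\ge\alpha_{r,2t-1}\alpha_{r,2t}\ge y_r$. The larger of two utilities
is at least the first one, and at least their geometric mean. So
\[
\swr\ge\frac14\sum_r\max\big\{3y_r,\sqrt{3y_r}\big\} .
\]
The $\Omega(n)$ indices with $r-1\ge3n/4$ have $y_r\in[\frac1{16},\frac14]$. On this
interval, $\sqrt{3y}-3y$ is bounded below by a positive constant. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\paragraph{Showing $\sw^*_{\rev/\hid}=O(\log n)$.}
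For $s,x\ge0$ with $sx<n$, let $F_s(x)=\frac x{n-sx}\,\ind\{x\ge2\}$. We show by
induction on $r\in[n]$ that, with $s=(r-1)/6$,
\begin{equation}\label{eq:barrier}
s\rho_r<n\qquad\text{and}\qquad\sum_jF_s(x_{rj})\le2 .
\end{equation}
The first inequality bounds~\eqref{eq:reduce} by $1+6H_n$, as required. The case
$r=1$ follows from~\eqref{eq:hidden}.

Assume~\eqref{eq:barrier} for some $r<n$. Ratios below $2$ stay below $2$ and cannot
violate either inequality, so we consider only schools with $x_{rj}\ge2$. Put
\[
f_j=F_s(x_{rj}),\qquad g_j=F_s(x_{r+1,j}),\qquad d_j=nq_{rj}/x_{rj} .
\]
Either $g_j=0$, or $1/g_j\ge1/f_j+d_j$ because $1/(1-q)\ge1+q$. In both cases,
$f_j-g_j\ge\frac12f_j\min\{1,d_jf_j\}$. Let $\theta$ be the largest $f_j$ with
$d_jf_j>1$, or $0$ if there is none. Then
\[
\sum_j(f_j-g_j)\ge\frac\theta2+\frac12\sum_{f_j>\theta}\frac{nq_{rj}}{x_{rj}}f_j^2
\overset{\text{(i)}}{\ge}\frac\theta2+\frac12\sum_{f_j>\theta}\frac{nh_j}{x_{rj}}f_j^2
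\overset{\text{(ii)}}{\ge}\frac14\sum_jf_j^2 .
\]
Step~(i) is~\eqref{eq:key} for the nondecreasing function
$\phi(x)=\frac{nx}{(n-sx)^2}\ind\{F_s(x)>\theta\}$. Step~(ii) uses
$nh_j\ge x_{rj}-1\ge x_{rj}/2$ and $\sum_{f_j\le\theta}f_j^2\le2\theta$.

Now raise $s$ by $1/6$. If $g_j>0$, then $n/x_{r+1,j}-s=1/g_j\ge1/2$, so the first
inequality in~\eqref{eq:barrier} is preserved. So is the second, because
\[
\sum_jF_{s+1/6}(x_{r+1,j})=\sum_j\Big(g_j+\frac{g_j^2}{6-g_j}\Big)
\le\sum_j\Big(g_j+\frac{f_j^2}4\Big)\le\sum_jf_j\le2 .
\]

\paragraph{Showing $\sw^*_{\rev/\hid}=\Omega(\log n)$.}
Let $D=\lfloor\frac13\log_2n\rfloor$, $Z=\sum_{k=1}^D2^k$ and $m=DZ$. For large $n$,
both $mD$ and $m(Z+1)$ are less than $n$. Arrange $mD$ of the schools in a grid
$[m]\times[D]$, and take the following types.
\begin{itemize}
\item Column type $k\in[D]$ has prior $m2^k/n$ and values each school in column $k$
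at $1/m$.
\item Row type $i\in[m]$ has prior $1/n$ and values school $(i,k)$ at $2^k/Z$ for
each $k$.
\item One more type has the remaining probability and values only one school, which
lies outside the grid.
\end{itemize}
Observation~\ref{o:zero} applies. The hidden flows are unique, hence invariant under
permutations of the rows. Thus $nh_{(i,k)}\ge2^k$ and $a_{(i,k)}\le2^{-k}$. Each row
type has utility at most $1/Z$, so the row types together contribute at most
$m/Z=D$. By~\ref{o:type}, $\swh\le2D+1$.

Under the revealed lottery, each student applies to column $k$ with probability at
most $m(2^k+1)/n\le m2^{k+1}/n$. For $r\le n/2^{k+2}$, it follows that
$\sum_i\alpha_{r,(i,k)}\ge m/2$. At such an $r$, the row types contribute at least
$\frac1n\cdot\frac{2^k}Z\cdot\frac m2=D2^{k-1}/n$. The $D$ intervals
$(n/2^{k+3},n/2^{k+2}]$ are disjoint, and for large $n$ the $k$th contains at least
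$n/2^{k+4}$ integers. Hence $\swr\ge D^2/32$, and $\swr/\swh\ge D/96$. \qed

\end{document}
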